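\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}
\newtheorem*{exa*}{Example}
\newenvironment{res}[2]{\par\medskip\noindent\textbf{#1} (#2)\textbf{.}\ \slshape}{\par\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Stor}{\widetilde{\operatorname{Tor}}{}}
\newcommand{\Ttor}{\widehat{\operatorname{Tor}}{}}
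\newcommand{\bTor}{\overline{\operatorname{Tor}}{}}
\newcommand{\btp}{\mathbin{\overline{\otimes}}}
\newcommand{\Ltp}{\otimes^{\mathbf{L}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\env}{\mathrm{e}}

\begin{document}

\title{Stable homology and Tor-independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stable homology over hypersurfaces obstructs the vanishing of Tor over
every commutative noetherian local ring $R$. To a module $M$ we attach
a set $\W(M)$ of minimal relations of $R$. If $\W(M)$ and $\W(N)$
meet, then $\Tor^R(M,N)$ is nonzero in infinitely many degrees, with
gaps bounded in terms of the embedding dimension. This is a
counterpart, for arbitrary local rings, of a theorem of Avramov and
Buchweitz on complete intersections.

We deduce Tachikawa's conjecture, with no assumption on characteristic
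or gradings, for artinian rings with a socle element that survives
over a hypersurface. The general case is not settled. We also show
that a surjection of local rings is almost small as soon as two
nonzero finitely generated modules over the target are eventually
Tor-independent over the source.

Finally, we answer a question of Celikbas, Christensen, Liang, and
Piepmeyer: stable homology detects finite injective dimension over
every noetherian ring.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Stable homology is due to Vogel and was developed by Celikbas,
Christensen, Liang, and Piepmeyer \cite{CCLP}. It measures the
difference between absolute and unbounded homology through an exact
sequence
\begin{equation*}\tag{$\dag$}
\cdots\to\Stor^R_i(M,N)\to\Tor^R_i(M,N)\to\bTor^R_i(M,N)\to
\Stor^R_{i-1}(M,N)\to\cdots,
\end{equation*}
and over Gorenstein local rings it is Tate homology. A theme of
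\cite{CCLP} is that the Gorenstein property can be read off from
vanishing of homology alone. The central problem of this kind is the
commutative version of Tachikawa's conjecture: a Cohen--Macaulay local
ring $R$ with canonical module $\omega$ is Gorenstein if
$\Ext^i_R(\omega,R)=0$ for all $i>0$. For artinian $R$ the hypothesis
says that $\Tor^R_i(\omega,\omega)=0$ for all $i>0$.

The conjecture is known for generically Gorenstein rings, graded
rings, Golod rings, and rings with radical cube zero; see Avramov,
Buchweitz, and \c{S}ega \cite{ABS}. In residue characteristic $2$ it
follows from the recent theorem \cite{TP} that such rings are
Tor-persistent in the sense of \cite{AINS}. Its analogue for Artin
algebras is false, by \cite{OAI} together with \cite{EM}.

We fall short of proving the conjecture. What we prove is a
nonvanishing theorem for Tor that holds over every local ring and
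yields new cases of it in all characteristics.
\begin{equation*}
\ast\ \ \ast\ \ \ast
\end{equation*}
Except in Section~\ref{sec:left}, rings are commutative, noetherian,
and local. After completion, such a ring has the form $R=Q/I$ with
$(Q,\n,k)$ regular of dimension $e$ and $I\subseteq\n^2$. We call the
elements of $I\setminus\n I$ the \emph{minimal relations} of $R$.

Suppose that $R$ is a complete intersection and $k$ is algebraically
closed. Avramov and Buchweitz \cite{AB} proved that $\Tor^R_i(M,N)$ is
nonzero for infinitely many $i$ if and only if, for some minimal
relation $f$, both modules have infinite projective dimension over
$Q/(f)$. The sets of such relations have been studied over other
rings by Jorgensen \cite{J} and Pollitz \cite{P}. There they cannot
force Tor to be nonzero, since $R$ itself may have infinite projective
dimension over $Q/(f)$. The remedy is to ask that stable homology over
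the hypersurface be visible over $R$. For a finitely generated
$R$-module $M$, let $\W_p(M)$ be the set of minimal relations $f$ for
which the composite
\[
\Ttor^{Q/(f)}_p(k,M)\longrightarrow\Tor^{Q/(f)}_p(k,M)
\longrightarrow\Tor^R_p(k,M)
\]
is nonzero.

\begin{res}{Nonvanishing}{\ref{thm:main}}
If $\W_p(M)\cap\W_q(N)$ is not empty, then for every $n\ge0$ one has
$\Tor^R_i(M,N)\ne0$ for some $i$ with $p+q+2n-e\le i\le p+q+2n$.
\end{res}

\noindent
In form, this is closest to the theorem of Avramov and Iyengar
\cite{AI05} on gaps in Hochschild homology. For the canonical module
it gives the following.

\begin{res}{Tachikawa's conjecture}{\ref{thm:artin}}
Let $R=Q/I$ be artinian. Assume that
\begin{enumerate}
\item[(a)] the map $\Tor^Q_e(k,R)\to\Tor^{Q/(f)}_e(k,R)$ is nonzero for
some minimal relation $f$, or
\item[(b)] some ideal $J\supseteq I$ that does not contain $(I:\n)$
needs fewer generators than $I$.
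\end{enumerate}
Then $\Ext^i_R(\omega,R)$ does not vanish for $e+2$ consecutive
positive values of $i$.
\end{res}

\begin{exa*}
Let $J\subseteq\n^2$ be generated by a system of parameters of $Q$.
Let $J'$ be any $\n$-primary ideal that neither contains $J$ nor is
contained in it, and set $I=J\cap J'$. The ring $R=Q/I$ is not
Gorenstein, so $I$ needs more than $e$ generators. The nonzero ideal
$J'/I$ contains a nonzero socle element, and that element is not in
$J/I$. Thus (b) holds. No grading is needed, and the Loewy length and
the characteristic are arbitrary.
\end{exa*}

The minimal relations account for the degree $2$ part of the homotopy
Lie algebra $\pi^*(R)$. For modules over a common quotient ring there
is an obstruction in every even degree.

\begin{res}{Homomorphisms}{\ref{thm:small}}
Let $R\to S$ be a surjection of local rings, and let $M$ and $N$ be
nonzero finitely generated $S$-modules with $\Tor^R_i(M,N)=0$ for all
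$i>s$. The cokernel of $\pi^*(S)\to\pi^*(R)$ is concentrated in odd
degrees and has rank at most $s$.
\end{res}

\noindent
The case $M=S$ and $N=k$ is that of maps of finite flat dimension,
which goes back to Avramov and Halperin \cite{AH}; see also
\cite{AI03}. As a consequence, Avramov's theorem \cite{Av99} on
vanishing of Andr\'e--Quillen homology holds for surjections under
this weaker hypothesis (\ref{cor:aq}).

We close with a question left open in \cite[rmk.~5.13]{CCLP}. That
paper characterizes finite injective dimension by vanishing of stable
homology, for finitely generated modules over Artin algebras and over
commutative noetherian rings of finite Krull dimension. It asks whether
the bound on the dimension is needed. None of these restrictions is.

\begin{res}{Left vanishing}{\ref{thm:left}, \ref{cor:balance}}
A module $N$ over a left noetherian ring $R$ has finite injective
dimension if and only if $\Stor^R_i(-,N)=0$ for all $i\in\ZZ$. A
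noetherian ring is Iwanaga--Gorenstein if and only if its stable
homology is balanced.
\end{res}

\section{Stable homology over hypersurfaces}

\noindent
Complexes are indexed homologically. A complex is called \emph{finite}
if it is bounded and consists of finitely generated modules. As in
\cite{CCLP}, the symbol $\btp$ denotes the unbounded tensor product,
that is, the product totalization.

\begin{ipg}\label{setup}
In the first three sections $(Q,\n,k)$ is a regular local ring with
regular system of parameters $x_1,\dots,x_e$, and $R=Q/I$ with
$I\subseteq\n^2$. The maximal ideal of $R$ is $\m$. Let $E$ be the
Koszul algebra over $Q$, with generators $y_1,\dots,y_e$ of degree $1$
and differential $d(y_i)=x_i$. Set $K=R\otimes_QE$.

Let $f$ be a minimal relation and set $P=Q/(f)$. Write
$f=\sum a_ix_i$ with $a_i\in\n$ and set $z=\sum a_iy_i$. One has
$z^2=0$ and $d(zb)=fb-z\,d(b)$ for $b\in E$. With a central variable
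$\tau$ of degree $-2$ one therefore gets a complex of finite free
$P$-modules
\[
T=(P\otimes_QE)[\tau,\tau^{-1}]\qquad\text{with}\qquad\del=d+\tau z\,.
\]
The terms with positive powers of $\tau$ form a subcomplex. The
quotient $F$ is Tate's free resolution of $k$ over $P$; see
\cite[thm.~4]{T}.
\end{ipg}

The next lemma is well known.

\begin{lem}\label{lem:T}
There is an isomorphism $\Hom_P(T,P)\cong\Sigma^{-e}T$ under which the
basis functional dual to $y_1\cdots y_e$ corresponds to $\pm1$. The
diagram $T\to F\to k$ is a complete projective resolution over $P$.
\end{lem}

\begin{proof}
Let $u\mapsto\bar u$ be the substitution $\tau\mapsto-\tau$, and let
$\langle u,v\rangle$ be the coefficient of $\tau^0y_1\cdots y_e$ in
$\bar uv$. This gives perfect pairings $T_n\times T_{e-n}\to P$. The
element $\langle\del u,v\rangle+(-1)^{|u|}\langle u,\del v\rangle$ is
the same coefficient in $d(\bar uv)$, so it is zero. This proves the
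first assertion. The complex $T$ is periodic and agrees with $F$ in
high degrees. Hence it is acyclic, and so is its dual.
\end{proof}

\begin{dfn}
For a finite $R$-complex $M$ set $\Ttor^P_p(k,M)=\HH_p(T\otimes_PM)$.
For a module $M$ this is the stable homology $\Stor^P_p(k,M)$; see
\cite[thm.~6.4]{CCLP}. The morphism $T\to F$ and change of rings give a
map
\[
\rho^f_p\colon\Ttor^P_p(k,M)\longrightarrow\Tor^P_p(k,M)
\longrightarrow\Tor^R_p(k,M)\,.
\]
Complete resolutions are unique up to homotopy \cite[sec.~5]{AM}, so
$\rho^f_p$ does not depend on the choice of $a_1,\dots,a_e$. Set
\[
\W_p(M)=\{f\in I\setminus\n I\mid\rho^f_p\ne0\}\qquad\text{and}\qquad
\W(M)=\textstyle\bigcup_{p\in\ZZ}\W_p(M)\,.
\]
\end{dfn}

\begin{prp}\label{prp:ann}
Let $M$ be a finitely generated $R$-module and let
$u\in M\setminus\m M$. Every minimal relation in $\n\ann_Q(u)$ belongs
to $\W_0(M)$.
\end{prp}

\begin{proof}
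For such a relation one can choose $a_1,\dots,a_e$ in $\ann_Q(u)$.
Then $1\otimes u$ is a cycle in $T\otimes_PM$, and $\rho^f_0$ sends its
class to the class of $u$ in $M/\m M$.
\end{proof}

For an $R$-complex $G$, let $\eps\colon K\otimes_RG\to k\otimes_RG$
be the morphism induced by the augmentation of $K$. The second half of
the next proof uses Eisenbud's device \cite{E} of lifting a complex to
$Q$ and squaring the differential.

\begin{lem}\label{lem:cycle}
Let $M$ be a finite $R$-complex with minimal free resolution $G$. For
$f\in\W_p(M)$ there are elements $c_j\in(K\otimes_RG)_{p+2j}$, zero for
$j\ll0$, such that
\begin{enumerate}
\item $\del c_j=-zc_{j-1}$ for all $j\in\ZZ$, and
\item $\eps(c_j)\ne0$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The cone of $G\to M$ is acyclic and bounded below, so
$T\btp_PG\to T\otimes_PM$ is a quasi-isomorphism by
\cite[prop.~1.7(b)]{CCLP}. An element of degree $p$ in $T\btp_PG$ is a
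formal series $c=\sum_j\tau^jc_j$ with $c_j\in(K\otimes_RG)_{p+2j}$. It
is a cycle precisely when (1) holds. The map $\rho^f_p$ is induced by
the composite
\[
T\btp_PG\longrightarrow F\otimes_PG\longrightarrow k\otimes_RG\,,
\]
which sends $c$ to $\eps(c_0)$. As $\rho^f_p$ is nonzero, there is a
cycle $c$ with $\eps(c_0)\ne0$.

It remains to show that $\eps(c_j)\ne0$ implies $\eps(c_{j+1})\ne0$.
Lift $G$ to a graded free $Q$-module $G'$ and its differential to a
map $\delta$. One has $\delta(G')\subseteq\n G'$ and
$\delta^2(G')\subseteq IG'$. The map
$\Delta=d\otimes1+1\otimes\delta$ on $V=E\otimes_QG'$ lifts $\del$, and
it satisfies
\[
\Delta(V)\subseteq\n V\,,\qquad\Delta^2=1\otimes\delta^2\,,
\qquad\text{and}\qquad\Delta(zv)=fv-z\Delta(v)\,.
\]
Lift each $c_j$ to $v_j\in V$, and let $g_j$ be the component of $v_j$
in $E_0\otimes_QG'=G'$. By (1) the element $\Delta(v_{j+1})+zv_j$ is in
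$IV$. Apply $\Delta$ and take the component in $G'$ to get
\[
\delta^2(g_{j+1})+fg_j\in\n IG'\,.
\]
If $\eps(c_{j+1})=0$, then $g_{j+1}$ is in $\n G'$, whence $fg_j$ is in
$\n IG'$. If also $\eps(c_j)\ne0$, then some coordinate of $g_j$ is a
unit. Thus $f$ is in $\n I$, a contradiction.
\end{proof}

\begin{rmk}
By the lemma, $\W(M)$ is empty if $M$ has finite projective dimension
over $R$. By \ref{prp:ann} the set $\W_0(k)$ consists of all the
minimal relations. If $f$ is in $\W(M)$, then $M$ has infinite
projective dimension over $Q/(f)$. We do not claim the converse, even
over complete intersections.
\end{rmk}

\section{Nonvanishing of Tor}

\noindent
Lemma~\ref{lem:cycle} produces cycles for the Koszul differential
twisted by $\tau z$. When one of them is multiplied by a cycle for the
opposite twist, the result is an ordinary Koszul cycle.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be finite $R$-complexes with
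$\W_p(M)\cap\W_q(N)\ne\varnothing$. For every $n\ge0$ one has
\[
\Tor^R_i(M,N)\ne0\quad\text{for some $i$ with}\quad
p+q+2n-e\le i\le p+q+2n\,.
\]
\end{thm}

\begin{proof}
Fix $f$ in the intersection and $z$ as in \ref{setup}. Let $G$ and $L$
be minimal free resolutions of $M$ and $N$. Choose elements $c_j$ in
$K\otimes_RG$ and $c'_j$ in $K\otimes_RL$ as in Lemma~\ref{lem:cycle}.
The product
\[
(b\otimes g)\cdot(b'\otimes l)=(-1)^{|g||b'|}\,bb'\otimes g\otimes l
\]
takes values in $K\otimes_RG\otimes_RL$ and obeys the Leibniz rule.
Moreover, one has
\[
(zc)\cdot c'=z(c\cdot c')=(-1)^{|c|}c\cdot(zc')\,.
\]
Consider the finite sum
\[
u_n=\sum_{j\in\ZZ}(-1)^j\,c_{n-j}\cdot c'_j\,,
\]
which has degree $p+q+2n$. It is a cycle, because \ref{lem:cycle}(1)
gives
\[
\del u_n=-z\sum_{j\in\ZZ}(-1)^j
\bigl(c_{n-j-1}\cdot c'_j+c_{n-j}\cdot c'_{j-1}\bigr)=0\,.
\]
The component of $\eps(u_n)$ in $k\otimes_RG_{p+2n}\otimes_RL_q$ is
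$\eps(c_n)\otimes\eps(c'_0)$, which is nonzero by \ref{lem:cycle}(2).
As $k\otimes_RG\otimes_RL$ has zero differential, $u_n$ is not a
boundary. Thus
\[
\HH_{p+q+2n}(K\otimes_RG\otimes_RL)\ne0\,.
\]
The complex $K\otimes_RG\otimes_RL$ has a finite filtration whose
factors are sums of copies of $\Sigma^h(G\otimes_RL)$ with
$0\le h\le e$. The assertion follows.
\end{proof}

Together with Proposition~\ref{prp:ann}, the theorem gives a test that
involves only one generator of each module.

\begin{cor}\label{cor:ann}
Let $M$ and $N$ be finitely generated $R$-modules such that
$\Tor^R_i(M,N)$ vanishes for $e+2$ consecutive positive values of $i$.
For all $u\in M\setminus\m M$ and $v\in N\setminus\m N$ one has
\[
I\cap\n\ann_Q(u)\cap\n\ann_Q(v)=\n I\,.
\]
\end{cor}

\begin{proof}
The left side contains $\n I$, and any further element is in
$\W_0(M)\cap\W_0(N)$. Any $e+2$ consecutive positive integers include
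$2n-e,\dots,2n$ for some $n$, so Theorem~\ref{thm:main} rules this out.
\end{proof}

\section{The dualizing complex}

\noindent
Being a quotient of $Q$, the ring $R$ has a dualizing complex $D$.

\begin{thm}
If $\W(X)\ne\varnothing$ for some finite complex $X$ in the thick
subcategory of $\D(R)$ generated by $R$ and $D$, then
$\Ext^i_R(D,R)\ne0$ for infinitely many $i$.
\end{thm}

\begin{proof}
One has $\RHom_R(D,R)\simeq\RHom_R(D\Ltp_RD,D)$. If this complex has
bounded homology, then so does $D\Ltp_RD$, by biduality. It follows,
one variable at a time, that $X\Ltp_RY$ has bounded homology for all
$X$ and $Y$ in the thick subcategory. For $Y=X$ this contradicts
Theorem~\ref{thm:main}.
\end{proof}

For artinian rings there is an effective version.

\begin{thm}\label{thm:artin}
Let $R=Q/I$ be artinian and let $\omega$ be the injective hull of $k$
over $R$. Assume that one of the following conditions holds.
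\begin{enumerate}
\item[(a)] The map $\Tor^Q_e(k,R)\to\Tor^{Q/(f)}_e(k,R)$ is nonzero for
some minimal relation $f$.
\item[(b)] There is an ideal $J\supseteq I$ with $(I:\n)\not\subseteq J$
such that $I/\n I\to J/\n J$ is not injective. The latter holds, for
instance, if $J$ needs fewer generators than $I$.
\end{enumerate}
For every $n\ge0$ one then has $\Ext^i_R(\omega,R)\ne0$ for some $i$
with $2n-e\le i\le2n$.
\end{thm}

\begin{proof}
The module $\Ext^i_R(\omega,R)$ is the Matlis dual of
$\Tor^R_i(\omega,\omega)$. By Theorem~\ref{thm:main} it suffices to
show that $\W_0(\omega)$ is not empty. Note that an element of $\omega$
lies outside $\m\omega$ if it is not killed by the socle of $R$.

(a) Set $y=y_1\cdots y_e$. The map in question is induced by the
inclusion $K\to F\otimes_PR$, and $\HH_e(K)$ consists of the elements
$sy$ with $s$ in the socle of $R$. Choose $s$ such that $sy$ is not a
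boundary in $F\otimes_PR$. Since $\omega$ is an injective cogenerator,
there is an $R$-linear map $\lambda\colon(F\otimes_PR)_e\to\omega$ that
vanishes on boundaries and has $\lambda(sy)\ne0$. Composed with
$T\to F\otimes_PR$, it is a cycle of degree $-e$ in $\Hom_P(T,\omega)$.
By Lemma~\ref{lem:T} it corresponds to a cycle of degree $0$ in
$T\otimes_P\omega$ whose coefficient at $1$ is $\pm\lambda(y)$. As
$s\lambda(y)\ne0$, this coefficient is not in $\m\omega$. Hence
$\rho^f_0\ne0$.

(b) Let $s$ be a socle element of $R$ with nonzero image in $Q/J$.
There is a homomorphism $Q/J\to\omega$ that does not kill this image.
The image $w$ of $1$ satisfies $Jw=0$ and $sw\ne0$, so
$w\notin\m\omega$. By assumption $\n J$ contains a minimal relation,
and that relation is in $\W_0(\omega)$ by Proposition~\ref{prp:ann}.
\end{proof}

\begin{rmk}
Let $R$ be Cohen--Macaulay with canonical module $\omega$. Vanishing of
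$\Ext^i_R(\omega,R)$ for all $i\gg0$ passes to quotients by regular
sequences. Hence $\Ext^i_R(\omega,R)$ is nonzero for infinitely many
$i$ if some artinian reduction of $R$ satisfies (a) or (b).
\end{rmk}

\section{Homomorphisms}

\noindent
In this section $\varphi\colon R\to S$ is a surjection of local rings
with residue field $k$.

\begin{ipg}\label{pi}
We use the following facts; see \cite[secs.~6.1, 6.3, 10.1, and
10.2]{Av98}. The acyclic closure $R\langle Y\rangle$ of $k$ is a
minimal resolution, so $\Tor^R(k,k)=k\langle Y\rangle$ is a free
algebra with divided powers. It is graded by \emph{weight}, where the
$i$th divided power of a variable has weight $i$. Its graded dual
$\Ext_R(k,k)$ is the universal enveloping algebra of the homotopy Lie
algebra $\pi^*(R)$. The latter consists of the functionals that vanish
in all weights other than $1$, and it is contravariant in $R$.

Following \cite{AI03}, one calls $\varphi$ \emph{almost small} if the
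cokernel of $\pi^*(\varphi)\colon\pi^*(S)\to\pi^*(R)$ has finite rank.
\end{ipg}

The next proof is modeled on the bound for sectional category by the
length of nonzero products of zero-divisors; compare Farber \cite{F}.

\begin{thm}\label{thm:small}
Let $M$ and $N$ be finite $S$-complexes whose lowest nonzero homology
is in degree $0$. If $\Tor^R_i(M,N)=0$ for all $i>s$, then the cokernel
of $\pi^*(\varphi)$ is concentrated in odd degrees and has rank at most
$s$.
\end{thm}

\begin{proof}
Adjoin exterior and divided power variables of positive degrees to get
resolutions $A=R\langle X\rangle$ of $S$ and $B=A\langle X'\rangle$ of
$k$. Set $A^\env=A\otimes_RA$ and $B^\env=B\otimes_RB$, and note that
$B^\env$ is semifree over $A^\env$. Consider the DG ideal
\[
\fa=A^\env_{>s}+\del(A^\env_{s+1})\,,
\]
which has $\HH_i(\fa)=0$ for $i\le s$.

We claim that every cycle in $\fa B^\env$ is a boundary in $B^\env$.
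By Nakayama's lemma the surjection $S\to k$ factors in $\D(S)$ through
$M$, and also through $N$. Hence the inclusion $A\to B$ factors in
$\D(A)$ through each of them. Tensoring the two factorizations over
$R$, one sees that $A^\env\to B^\env$ factors in $\D(A^\env)$ through
$M\Ltp_RN$. The homology of this DG module vanishes in degrees above
$s$, so every morphism $\fa\to M\Ltp_RN$ in $\D(A^\env)$ is zero. Thus
$\fa\to B^\env$ is zero in $\D(A^\env)$. By adjunction the inclusion
\[
\fa B^\env\simeq\fa\Ltp_{A^\env}B^\env\longrightarrow B^\env
\]
is zero in $\D(B^\env)$. This proves the claim.

Let $J$ be the kernel of the multiplication $A^\env\to A$. It lies in
positive degrees, since $A_0=R$. The surjection
$B^\env\to B^\env/JB^\env=B\otimes_AB$ induces the map
$\Tor^R(k,k)\to\Tor^S(k,k)$. Every class in the kernel $C$ of this map
is therefore represented by a cycle in $JB^\env$. A product of $s+1$
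such cycles lies in $\fa B^\env$. So does the divided power $w^{(s+1)}$
of an even one. Indeed, $w$ is a sum of terms $ab$ with $a\in J$ and
$b\in B^\env$ homogeneous. One has $(ab)^{(i)}=a^{(i)}b^i$ if $a$ and
$b$ are even, and $(ab)^{(i)}=0$ for $i\ge2$ if they are odd. In both
cases $(ab)^{(i)}$ is in $A^\env_{\ge i}B^\env$, and the rule for
divided powers of a sum applies.

A comparison map $B\to R\langle Y\rangle$ and the augmentation $B\to k$
give a quasi-isomorphism $B^\env\to k\langle Y\rangle$ that preserves
products and divided powers. The claim now yields
\begin{equation*}\tag{$*$}
C^{s+1}=0\qquad\text{and}\qquad v^{(s+1)}=0\ \text{ for all $v\in C$ of
even degree.}
\end{equation*}

Let $\fh$ be the image of $\pi^*(\varphi)$. The image $U$ of
$\Ext_S(k,k)\to\Ext_R(k,k)$ is the subalgebra generated by $\fh$, and
$C$ is the annihilator of $U$. The Poincar\'e--Birkhoff--Witt theorem
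gives $U\cap\pi^*(R)=\fh$. Hence every homogeneous $\ell\in kY$ that
annihilates $\fh$ is the weight $1$ component of a homogeneous element
$v\in C$. If $\ell$ is nonzero and even, then $v^{(s+1)}$ has the
nonzero component $\ell^{(s+1)}$ in weight $s+1$, which contradicts
$(*)$. If $\ell_0,\dots,\ell_s$ are odd and linearly independent, then
$v_0\cdots v_s$ has the nonzero component $\ell_0\cdots\ell_s$, which
also contradicts $(*)$. The annihilator of $\fh$ in $kY$ is dual to the
cokernel of $\pi^*(\varphi)$, so the proof is complete.
\end{proof}

The bound is attained when $R$ is regular and $M=N=S=k$.

\begin{cor}\label{cor:aq}
Assume that there are nonzero finitely generated $S$-modules $M$ and
$N$ with $\Tor^R_i(M,N)=0$ for $i\gg0$, or with $\Ext^i_R(M,N)=0$ for
$i\gg0$. Then $\varphi$ is almost small. If, moreover, the
Andr\'e--Quillen homology $\operatorname{D}_i(S/R;k)$ vanishes for
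$i\gg0$, then the kernel of $\varphi$ is generated by a regular
sequence.
\end{cor}

\begin{proof}
In the first case Theorem~\ref{thm:small} applies directly. In the
second, let $K$ be the Koszul complex on generators of the maximal
ideal of $R$, and write $(-)^\vee$ for Matlis duality. The $S$-complex
$N'=(K\otimes_RN)^\vee$ has nonzero homology of finite length, and
$M\Ltp_RN'\simeq\RHom_R(M,K\otimes_RN)^\vee$ has bounded homology. The
theorem thus applies to $M$ and a shift of $N'$. Finally, Avramov and
Iyengar \cite[sec.~6]{AI03} prove that an almost small homomorphism
with $\operatorname{D}_i(S/R;k)=0$ for $i\gg0$ is complete
intersection.
\end{proof}

\section{Vanishing of stable homology
$\widetilde{\mathrm{Tor}}(-,N)$}\label{sec:left}

\noindent
Now $R$ is an associative ring, and modules are left modules unless
stated otherwise. Let $P$ be a projective resolution of a right module
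$M$, and let $I$ be an injective resolution of a module $N$. The map
$\Tor^R_i(M,N)\to\bTor^R_i(M,N)$ in $(\dag)$ is induced by the
inclusion $P\otimes_RI\to P\btp_RI$.

\begin{lem}\label{lem:left}
Let $R$ be left noetherian and let $m\ge1$. If $\Ext^m_R(L,N)\ne0$ for
a finitely generated module $L$, then there exist a right module $M$,
with projective resolution $P$, and a cycle in $P\otimes_RI$ that lies
in $P_m\otimes_RI^m$ and is not a boundary.
\end{lem}

\begin{proof}
Let $U\to L$ be a degreewise finitely generated projective resolution
and set $U^*=\Hom_R(U,R)$. Represent a nonzero class
$\xi\in\Ext^m_R(L,N)$ by a homomorphism $L\to I^m$. Composition with
$U_0\to L$ gives a cycle $u$ in $\Hom_R(U,I)\cong U^*\otimes_RI$ that
lies in $U_0^*\otimes_RI^m$.

Let $Y$ be the complex $U_0^*\to\cdots\to U_m^*$, placed in degrees
$m,\dots,0$. It is a quotient of $\Sigma^mU^*$. Set $M=\HH_0(Y)$ and
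lift $Y\to M$ to a morphism $Y\to P$. The image $c$ of $u$ under
$\Sigma^mU^*\otimes_RI\to P\otimes_RI$ is a cycle in
$P_m\otimes_RI^m$. Its class in $\HH_0(P\otimes_RI)\cong M\otimes_RN$
is, up to sign, the image of $\xi$ under the canonical map
\[
\HH^m(U^*\otimes_RN)\longrightarrow
\operatorname{Coker}(U_{m-1}^*\otimes_RN\to U_m^*\otimes_RN)
=M\otimes_RN\,.
\]
This map is injective, so $c$ is not a boundary.
\end{proof}

\begin{thm}\label{thm:left}
For a module $N$ over a left noetherian ring $R$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $N$ has finite injective dimension.
\item[(ii)] $\Stor^R_i(-,N)=0$ for all $i\in\ZZ$.
\item[(iii)] $\Stor^R_0(-,N)=0=\Stor^R_{-1}(-,N)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $I$ is bounded, then $P\otimes_RI=P\btp_RI$, so (i) implies (ii).
Clearly (ii) implies (iii).

Assume (iii). By $(\dag)$ the map $\Tor^R_0(M,N)\to\bTor^R_0(M,N)$ is
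bijective for every $M$. Suppose that $N$ has infinite injective
dimension. By Baer's criterion, Lemma~\ref{lem:left} applies for every
$m\ge1$. It provides resolutions $P^{(m)}$ and cycles
$c_m\in P^{(m)}_m\otimes_RI^m$ that are not boundaries in
$P^{(m)}\otimes_RI$.

Set $P=\bigoplus_mP^{(m)}$. The family $c=(c_m)_{m\ge1}$ is a cycle of
degree $0$ in $P\btp_RI$. By surjectivity one has $c=c'+\del w$ with
$c'\in P\otimes_RI$ and $w\in P\btp_RI$. The element $c'$ involves only
finitely many of the summands $P^{(m)}$. Projection onto any other
summand shows that $c_m$ is a boundary in $P^{(m)}\btp_RI$. This
contradicts injectivity.
\end{proof}

In particular, $\Stor^R(-,R)$ is nonzero for every commutative
Gorenstein ring $R$ of infinite Krull dimension. Together with the
theorem, this answers both questions in \cite[rmk.~5.13]{CCLP}.

\begin{cor}\label{cor:balance}
A left and right noetherian ring $R$ is Iwanaga--Gorenstein if and only
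if $\Stor^R_i(M,N)\cong\Stor^{R^\circ}_i(N,M)$ holds for all right
modules $M$, all left modules $N$, and all $i\in\ZZ$.
\end{cor}

\begin{proof}
The ``only if'' part is \cite[4.4]{CCLP}. Stable homology vanishes when
the first argument is projective, so the isomorphisms give
$\Stor^R(-,R)=0$ and $\Stor^{R^\circ}(-,R)=0$. Now apply
Theorem~\ref{thm:left} to $R$ and to its opposite ring $R^\circ$.
\end{proof}

\end{document}
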